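# A short proof of the generic finiteness of pluricanonical maps of threefolds

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a complex projective threefold of general type, $P_m$ its $m$-th plurigenus and $\phi_m$ its $m$-canonical map. We ask for which $m$ the map $\phi_m$ is generically finite. The question is birational, so we always take $X$ to be *minimal*: it has $\mathbb Q$-factorial terminal singularities and $K_X$ is nef and big. The *canonical index* $r$ is the least positive integer for which $rK_X$ is Cartier. Building on work of Hanamura [7], Meng Chen proved the following.

**Theorem 0** ([1, Theorem 1]). *Suppose $r\ge2$. Then $\phi_m$ is generically finite for $m\ge 11$ if $r=2$, for $m\ge 2r+8$ if $3\le r\le5$, and for $m\ge 2r+6$ if $r\ge6$.*

Chen later lowered these bounds to $10$, $2r+5$ and $2r+4$ in [2, Theorem 3.3]. Both proofs start from Hanamura's case-by-case estimates of plurigenera and from his lemma that an auxiliary pluricanonical system is not composed of a pencil. They restrict first to a surface and then to a curve, and at each stage they must check that different members of a family are separated. In [1] the case $r=2$ also needs Reider's theorem. Recently Zhang [12] proved generic finiteness for all $m\ge38$, whatever the index, by a much longer argument involving the classification of baskets of singularities.

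We give a proof that uses only the system $|mK_X|$ and treats all indices at once. If $\phi_m$ is not generically finite, one blow-up and the vanishing theorem show that $X$ is covered by surfaces imposing at most six conditions on $|mK_X|$. This forces $P_m\le 6mrK_X^3+1$, whereas $P_m$ grows cubically. No auxiliary system, separation argument or theorem on adjoint systems of surfaces is needed.

**Theorem 1.** *Let $X$ be a minimal threefold of general type with canonical index $r$. Then $\phi_m$ is generically finite for every positive integer $m$ with*
$$m(m-1)\ge r(r+41).$$
*This holds for all $m\ge 2r+6$ and for all $m\ge r+21$.*

Theorem 1 contains Theorem 0, and is proved in Section 2. In Section 3 we add an inequality of Ein and Lazarsfeld, which replaces six conditions by three. This improves the bounds of [2] for every $r\geq 2$.

**Theorem 2.** *If $r\ge2$, then $\phi_m$ is generically finite for every positive integer $m$ with $m(m-1)\ge r(r+21)$. This holds for $m\ge8$ if $r=2$, for $m\ge 2r+3$ if $r\ge3$, and for all $m\ge r+11$.*

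Several ingredients have earlier sources. The use of vanishing and duality to control the unknown terms of the Riemann–Roch formula in Lemma 2.1 is Hanamura's idea (see [1, Proposition 2.6]). Lemma 2.2 extends the usual degree count for excluding a pencil. The blow-up in Proposition 2.3 is Demailly's argument with Seshadri constants [3], applied to a fibre. Deng [4] and Dutta–Murayama [5] use Seshadri constants on the base in a similar way to generate direct images. The closing computation on a curve of genus at least two also ends the proofs in [1, 2]. The separate results of [1] on Gorenstein threefolds are not treated here.

## 2. Proof of Theorem 1

Besides resolution of singularities, Riemann–Roch on a smooth threefold, and the fact that terminal threefold singularities are isolated, we use the Kawamata–Viehweg theorem in two standard forms.

**Vanishing Theorem.**

(1) ([8, 11]) *If $D$ is a nef and big $\mathbb Q$-divisor on a smooth projective variety $Y$, and its fractional part has simple normal crossing support, then $H^i(Y,K_Y+\lceil D\rceil)=0$ for $i>0$.*

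(2) ([9, Theorem 2.70 and Corollary 5.27]) *On a minimal threefold $X$ of general type, $H^i(X,\mathcal O_X(nK_X))=0$ for $n\le-1$ and $i<3$, and dually for $n\ge2$ and $i>0$.*

We begin with a lower bound for the plurigenus.

**Lemma 2.1.** *For $m\ge r+2$,*
$$P_m\ge\frac1{12}(2m-1)(m+r)(m-r-1)K_X^3 .$$

*Proof.* Put $\chi(n)=\chi(X,\mathcal O_X(nK_X))$. We first show that there are constants $\alpha,\beta$ such that, for all integers $n\equiv m \pmod r$,
$$\chi(n)=p\left(n-\tfrac12\right),\qquad p(t)=\tfrac16K_X^3\,t^3+\alpha t+\beta. \tag{2.1}$$
This is a well-known weak form of Reid's formula [10], and can be seen directly. Take a resolution $\rho:Y\to X$ that is an isomorphism over the smooth locus, and let $D_n=\lfloor n\rho^*K_X\rfloor$. Then $\rho_*\mathcal O_Y(D_n)=\mathcal O_X(nK_X)$. The higher direct images have finite length, which by the projection formula depends only on $n$ modulo $r$. So $\chi(n)-\chi(Y,D_n)$ is constant on our residue class. On this class $D_n-n\rho^*K_X$ is a fixed exceptional $\mathbb Q$-divisor. By Riemann–Roch, $\chi(Y,D_n)$ is therefore a polynomial in $n$ with leading terms $(\frac16n^3-\frac14n^2)K_X^3$. This gives (2.1).

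Set $u=m-\frac12$ and $c=r+\frac12$, so that $u>c$. By vanishing, $\chi(n)=P_n\ge0$ for $n\ge2$, and $\chi(n)\le0$ for $n\le-1$. The residue class of $m$ meets both $[2,r+1]$ and $[-r,-1]$. Hence there are $a,b\in(0,c]$ with $p(-b)\le0\le p(a)$. The polynomial
$$p(t)-\tfrac16K_X^3\,(t-a)(t+b)(t+a-b)$$
has degree at most one. It is nonpositive at $-b$ and nonnegative at $a$, so it is nonnegative at $u$. Thus
$$P_m=p(u)\ge\tfrac16K_X^3\,(u-a)(u+b)(u+a-b).$$
The product $(u-a)(u+b)(u+a-b)$ is concave in each of $a,b$ separately on the square $[0,c]^2$, so it attains its minimum at a vertex. Its value is $u^3$ at $(0,0)$ and $u(u+c)(u-c)$ at the other three vertices. The latter is the smaller, and gives the stated bound. $\square$

Now fix $m$ with $P_m\ge2$. For a resolution $\pi:X'\to X$, write
$$L=\pi^*K_X,\qquad K_{X'}=L+\Delta,\qquad mK_{X'}=M+Z,$$
where $\Delta$ is effective and exceptional, and $Z$ is the fixed part of $|mK_{X'}|$. Choose $\pi$ so that $|M|$ is base point free and $G=\operatorname{Supp}(\Delta+Z)$ has simple normal crossings. Let
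$$f:X'\longrightarrow W\subset\mathbb P^{P_m-1}$$
be the morphism given by $|M|$, with image $W$.

Since $L$ is big, it is $\mathbb Q$-linearly equivalent to the sum of an ample and an effective $\mathbb Q$-divisor. Let $T$ be the support of the effective one. The restriction of $L$ to any subvariety not contained in $T$ is nef and big. Finally, put $v=rK_X^3$.

**Lemma 2.2.** *The number $v$ is a positive integer. Let $k\ge1$, and suppose that for infinitely many prime divisors $S\subset X'$ the linear span of $f(S)$ has dimension at most $k-1$. Then*
$$P_m\le kmv+1 .$$

*Proof.* Write $rK_X\sim H_1-H_2$, where the $H_i$ are smooth very ample surfaces avoiding the singular points of $X$. Every Weil divisor $D$ on $X$ is Cartier near $H_1$ and $H_2$, so $rK_X^2\cdot D$ is an integer. In particular $v$ is a positive integer. Likewise $rL^2\cdot S=rK_X^2\cdot\pi_*S$ is a nonnegative integer for every prime divisor $S\subset X'$, and it is positive if $S\not\subset T$.

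Choose distinct divisors $S_1,\dots,S_{mv}$ as in the hypothesis, none contained in $T$. Choose a point $x$ outside $T$ and all the $S_i$. Containing $S_i$ imposes at most $k$ linear conditions on $|M|$. So if $P_m>kmv+1$, some member of $|M|$ contains $x$ and all the $S_i$. This member has at least $mv+1$ components not contained in $T$. Therefore
$$mv+1\le rL^2\cdot M\le rL^2\cdot mK_{X'}=mv,$$
which is absurd. $\square$

The next proposition supplies such divisors when $W$ is a surface.

**Proposition 2.3.** *Suppose $m\ge4$ and $\dim W=2$. Then through a general point $w\in W$ there passes an irreducible curve $\Gamma\subset W$ with*
$$\deg\Gamma<3\operatorname{mult}_w\Gamma .$$

*Proof.* As $w$ is general, $W$ is smooth at $w$, and the fibre $C=f^{-1}(w)$ is a smooth, possibly disconnected, curve with trivial normal bundle. Moreover $C\cap T$ is finite, and $C$ meets $G$ only transversally and at smooth points of $G$. Let $\sigma:\widetilde X\to X'$ be the blow-up of $C$, with exceptional divisor $E$. Then $K_{\widetilde X}=\sigma^*K_{X'}+E$.

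Suppose that no such $\Gamma$ exists. Then, on the blow-up of $W$ at $w$, the hyperplane class minus three times the exceptional curve is nef. The threefold $\widetilde X$ maps to this blow-up, and pulling back shows that $\sigma^*M-3E$ is nef. Put
$$A=\left(\frac m3-1\right)L+\frac23M,\qquad N=K_{X'}+\lceil A\rceil .$$
We have
$$(m-1)K_{X'}-A=\left(\frac m3-1\right)\Delta+\frac23Z .$$
Hence both $\lceil A\rceil-A$ and $mK_{X'}-N$ are effective and supported on $G$.

The $\mathbb Q$-divisor
$$D=\sigma^*A-2E=\left(\frac m3-1\right)\sigma^*L+\frac23(\sigma^*M-3E)$$
is nef and big. By transversality, $\sigma^*G$ is reduced and has simple normal crossings. So the fractional part of $D$ has simple normal crossing support, and $K_{\widetilde X}+\lceil D\rceil=\sigma^*N-E$. The vanishing theorem gives $H^1(\widetilde X,\sigma^*N-E)=0$. Thus the restriction map
$$H^0(X',N)=H^0(\widetilde X,\sigma^*N)\longrightarrow H^0(E,\sigma^*N|_E)=H^0(C,N|_C) \tag{2.2}$$
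is surjective.

Let $C_0$ be a component of $C$, and let $g$ be its genus. Since $C_0\not\subset G\cup T$ and $M\cdot C_0=0$,
$$2g-2=K_{X'}\cdot C_0\ge L\cdot C_0>0,\qquad \lceil A\rceil\cdot C_0\ge\left(\frac m3-1\right)L\cdot C_0>0 .$$
By Riemann–Roch, $h^0(C_0,N|_{C_0})\ge g-1+\lceil A\rceil\cdot C_0\ge2$. By (2.2), two sections of $N$ have linearly independent restrictions to $C_0$. The same is then true of $mK_{X'}$, because $mK_{X'}-N$ is effective and does not contain $C_0$. This contradicts $f(C_0)=\{w\}$. $\square$

*Proof of Theorem 1.* The hypothesis can be written as
$$(m+r)(m-r-1)\ge40r. \tag{2.3}$$
It implies $m\ge r+2$. It also implies $m\ge7$, since $m(m-1)\ge42$. By Lemma 2.1 and $v\ge1$,
$$P_m\ge\frac{10}3(2m-1)v>(6m+1)v\ge6mv+1. \tag{2.4}$$
In particular $\dim W\ge1$.

If $W$ is a curve, Lemma 2.2 applies with $k=1$ to the components of the fibres of $f$. This contradicts (2.4).

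Suppose that $W$ is a surface, and take $w$ and $\Gamma$ as in Proposition 2.3. A linear form whose restriction to $W$ vanishes to order at least $3$ at $w$ must vanish on $\Gamma$, since otherwise $\deg\Gamma\ge3\operatorname{mult}_w\Gamma$. Such forms make up a subspace of codimension at most $\dim\mathcal O_{W,w}/\mathfrak m_w^3=6$. So the span of $\Gamma$ has dimension at most $5$. As $w$ varies we obtain infinitely many such curves, and each is the image of a prime divisor of $X'$. Lemma 2.2 with $k=6$ again contradicts (2.4). Hence $\dim W=3$.

Finally, the left side of (2.3) increases with $m$. At $m=2r+6$ it equals $40r+(r-3)(3r-10)$, which is at least $40r$ for every integer $r$. At $m=r+21$ it equals $40r+420$. $\square$

## 3. On lines and conics in the pluricanonical image

When $W$ has large degree, the curves given by Proposition 2.3 at very general points are lines or conics. To see this we use the following result.

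**Lemma 3.1** (Ein–Lazarsfeld [6]). *Let $(\Gamma_t,w_t)$ be a family of pointed irreducible curves on a smooth projective surface. Suppose that the curve $\Gamma_t$ varies with $t$ and that $\operatorname{mult}_{w_t}\Gamma_t\ge\mu$ for all $t$. Then $\Gamma_t^2\ge\mu(\mu-1)$.*

Pointed irreducible curves with given multiplicity form countably many algebraic families. If the points of one family sweep out a dense subset of the surface, its curves must vary. So the inequality holds for every irreducible curve of multiplicity $\mu$ at a very general point.

*Proof of Theorem 2.* The hypothesis now reads $(m+r)(m-r-1)\ge20r$. It implies $m\ge r+2$ and, as $r\ge2$, also $m\ge8$. Lemma 2.1 gives
$$P_m\ge\frac53(2m-1)v\ge(3m+1)v .$$
The second inequality is strict if $m>8$. If $m=8$, then $r=2$ and $(m+r)(m-r-1)=50>20r$, so the first is strict. Thus
$$P_m>3mv+1\ge25. \tag{3.1}$$
As before, Lemma 2.2 shows that $\dim W\ge2$.

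Suppose that $W$ is a surface. It is nondegenerate, so $\deg W\ge P_m-2\ge18$. Take a very general point $w\in W$ and a curve $\Gamma$ as in Proposition 2.3, and put $\mu=\operatorname{mult}_w\Gamma$. Let $\Gamma'$ be the strict transform of $\Gamma$ on a fixed resolution of $W$. Lemma 3.1 and the Hodge index theorem give
$$18\mu(\mu-1)\le(\deg W)\,(\Gamma')^2\le(\deg\Gamma)^2<9\mu^2 .$$
Hence $\mu=1$ and $\deg\Gamma\le2$, so $\Gamma$ lies in a plane. There are infinitely many such curves, and Lemma 2.2 with $k=3$ contradicts (3.1). Therefore $\dim W=3$.

For the remaining special cases, note that $(m+r)(m-r-1)-20r$ equals $(r-3)(3r-2)$ at $m=2r+3$, and equals $110$ at $m=r+11$. $\square$
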